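\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{exem}[teor]{Example}
\newtheorem{ques}[teor]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cf}{cf}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{On cotorsion pairs whose left class is closed under products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\bf Let $(\A,\B)$ be a cotorsion pair of modules over an arbitrary ring. We prove in ZFC that if $\A$ is closed under products, then it is closed under direct limits and the modules in $\A\cap\B$ are pure-injective. No assumption is made on completeness, pure submodules or homological dimensions. We also prove that every resolving class closed under products and direct limits is definable. It follows that a hereditary cotorsion pair whose left class is closed under products is perfect and is cogenerated by a pure-injective module. We further deduce that the middle class of any cotorsion triple is definable. An example shows that, in the absence of measurable cardinals, a left class closed under products need not be definable when the pair is not hereditary.}
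\end{abstract}

{\bf Mathematics Subject Classification: 16E30, 16D90, 03E75}

\section{Introduction}

The left class of a cotorsion pair is always closed under direct sums, but seldom under products. When it is closed under products, it tends to have closure properties which seem unrelated. The first instance is due to Chase \cite{Ch}: if products of projective modules are projective, then the ring is perfect, so that direct limits of projective modules are projective too.

The same phenomenon appeared in cotilting theory. Bazzoni \cite{B} proved that $1$-cotilting modules are pure-injective, and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} extended this to $n$-cotilting modules. The main step in \cite{St} is that $\Ker\Ext^1_R(-,C)$ is a covering class whenever it is closed under products \emph{and pure submodules}. The second hypothesis is essential to the method, which applies a counting argument to certain pure submodules of large products. For cotilting modules it is obtained from the finiteness of the injective dimension.

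This leaves the problem of deciding what follows from closure under products alone. For right classes there is a satisfactory theorem of a similar kind: \v{S}aroch \cite{Sa}, extending \cite{SS}, showed that a right class closed under direct limits is definable and that the cotorsion pair is then complete. For left classes, the results that we know need further hypotheses. Besides \cite{St}, Gillespie \cite[Proposition 3.1]{G} obtains closure under direct limits when the left class is thick. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Theorem 5.13]{SS} obtain cogeneration by pure-injective modules when the pair is complete and both classes are closed under direct limits. Completeness is itself a serious restriction. Salce's problem, which asks whether it always holds, consistently has a negative answer even for abelian groups \cite{ES}.

In this paper we show that closure under products always implies closure under direct limits and, for hereditary pairs, definability and completeness. Our main results, valid over any ring $R$, are these:

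\begin{enumerate}
\item (Theorem \ref{t.limits}) If $(\A,\B)$ is a cotorsion pair and $\A$ is closed under products, then $\A$ is closed under direct limits and $\A\cap\B$ consists of pure-injective modules.

\item (Theorem \ref{t.local}) If $C$ is a module such that $\Ext_R^1((C^{(I)})^J,C)=0$ for all sets $I$ and $J$, then $C$ is pure-injective.

\item (Theorem \ref{t.resolving}) A resolving class closed under products and direct limits is closed under pure submodules.

\item (Theorem \ref{t.hereditary}) The left class of a hereditary cotorsion pair is closed under products if, and only if, it is definable. Such a pair is perfect and is cogenerated by a pure-injective module. In particular, Salce's problem has a positive answer in ZFC for these pairs.

\item (Corollary \ref{c.triple}) The middle class of a cotorsion triple is definable, and both of its cotorsion pairs are complete.

\item (Example \ref{e.nondefinable}) If there is no measurable cardinal, then there is a non-hereditary cotorsion pair whose left class is closed under products but not under pure submodules.
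\end{enumerate}

We do not decide whether a non-hereditary pair with left class closed under products has to be complete (see Question \ref{q.complete}).

The proof of the first result avoids pure submodules by working with products of large direct sums, which belong to the left class for free. On such a module we build a homomorphism by recursion, and we diagonalize along stationary sets. This kind of construction goes back to Shelah's work on the Whitehead problem (see \cite{EM}). Here only constant functions have to be predicted, so no additional axiom is needed. That products of uncountable direct sums carry homological obstructions in ZFC was observed, in another setting, by Bergfalk and Lambie-Hanson \cite{BL}. The induction on the length of chains follows the pattern of \cite{St}.

The third result is a counterpart for modules of Laking's theorem \cite{L} that, for suitable t-structures, a coaisle closed under directed homotopy colimits is definable. A coaisle is closed under the fibres of all morphisms, whereas a resolving class is only closed under kernels of epimorphisms. We bridge this gap with towers of phantom morphisms, in the sense of Herzog \cite{H}.

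Section 2 fixes the notation and recalls the results that we quote. Closure under direct limits is studied in Section 3, and resolving classes in Section 4, which is independent of Section 3. The two are combined in Section 5. Section 6 contains examples.

\section{Terminology and preliminaries}

We work in ZFC. The letter $R$ denotes an associative ring with unit, modules are left $R$-modules unless we say otherwise, and classes of modules are closed under isomorphisms. We write $X^{(I)}$ and $X^I$ for the direct sum and the product of $I$ copies of $X$, and $X^+=\Hom_\Z(X,\Q/\Z)$. Direct limits are taken over directed posets. A class closed under them is closed under all small filtered colimits (see \cite[Theorem 1.5]{AR}).

For a class $\C$, we put ${}^\perp\C=\{X:\Ext^1_R(X,C)=0\text{ for all }C\in\C\}$, and we define $\C^\perp$ dually. The class ${}^\perp\C$ contains the projective modules and is closed under direct sums, direct summands and extensions. We will use \emph{Eklof's lemma} \cite[Lemma 6.2]{GT}: the union of a continuous well-ordered chain of modules starting at $0$, with consecutive factors in ${}^\perp\C$, is in ${}^\perp\C$.

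A \emph{cotorsion pair} is a pair $(\A,\B)$ with $\A={}^\perp\B$ and $\B=\A^\perp$. It is \emph{cogenerated} by a module $K$ when $\A={}^\perp K$. It is \emph{complete} when each module is the quotient of a module in $\A$ by a submodule in $\B$. It is \emph{perfect} when all modules have $\A$-covers and $\B$-envelopes, and this implies completeness. A class is \emph{resolving} when it contains the projective modules and is closed under extensions and kernels of epimorphisms. The pair is \emph{hereditary} when $\A$ is resolving. A \emph{cotorsion triple} is a triple $(\mathcal X,\mathcal Y,\mathcal Z)$ such that $(\mathcal X,\mathcal Y)$ and $(\mathcal Y,\mathcal Z)$ are cotorsion pairs.

A monomorphism is pure if, and only if, it is a direct limit of split monomorphisms. If a composition $gf$ is a pure monomorphism, then so is $f$. A module $C$ is pure-injective if, and only if, the summation map $C^{(I)}\longrightarrow C$ extends to $C^I$ for each set $I$ (see \cite[Theorem 7.1]{JL}). A morphism $\theta:X'\longrightarrow X$ is \emph{phantom} when $\theta u$ factors through a finitely generated free module, for each morphism $u:N\longrightarrow X'$ with $N$ finitely presented.

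A class $\A$ is \emph{definable} when it is closed under products, direct limits and pure submodules. It is then preenveloping and closed under pure quotients. Moreover, there is a definable class $\A^d$ of right modules such that $X\in\A$ if and only if $X^+\in\A^d$, and $D\in\A^d$ if and only if $D^+\in\A$ (see \cite[Section 3.4]{P}). In Section 5 we will need two further results.

\begin{teor}[{\cite[Theorem 3.4]{HJ}}]\label{t.HJ}
If a class $\A$ contains $R$ and is closed under extensions, direct sums, pure submodules and pure quotients, then $(\A,\A^\perp)$ is a perfect cotorsion pair.
\end{teor}

\begin{teor}[{\cite[Theorem 6.1]{Sa}}]\label{t.Saroch}
If the right class of a cotorsion pair is closed under direct limits, then it is definable, and the pair is of countable type, hence complete.
\end{teor}

Regular cardinals are understood to be infinite. If $\kappa<\lambda$ are regular, then $\{\delta<\lambda:\cf\delta=\kappa\}$ is stationary in $\lambda$ and can be partitioned into $\lambda$ stationary sets (see \cite[Chapter 8]{J}). A directed poset of infinite cardinality $\kappa$ is the union of an ascending chain, indexed by $\kappa$, of directed subposets of cardinality $<\kappa$ (see \cite[Lemma 1.6]{AR}). Each direct limit over such a poset is therefore the direct limit of a chain of smaller direct limits.

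\section{When is a left orthogonal class closed under direct limits?}

In this section $\C$ is a class of modules and $\A={}^\perp\C$. For an infinite cardinal $\kappa$, we say that $\A$ is \emph{$\kappa$-closed} when it is closed under direct limits over posets of cardinality $<\kappa$. Note that $\A$ is always $\aleph_0$-closed. We call a family of modules $(X_\alpha)_{\alpha<\kappa}$ \emph{summable} when each morphism $\bigoplus_\alpha X_\alpha\longrightarrow C$, with $C\in\C$, extends to $\prod_\alpha X_\alpha$.

\begin{lemma}\label{l.chain}
Let $\kappa$ be regular and suppose that $\A$ is $\kappa$-closed. Let $(Y_\alpha)_{\alpha<\kappa}$ be an ascending chain of modules, not necessarily continuous, such that $Y_0\in\A$ and $Y_\alpha/Y_\beta\in\A$ for all $\beta\leq\alpha$. Then $\bigcup_\alpha Y_\alpha\in\A$.
\end{lemma}
\begin{proof}
Put $Y_{<0}=0$ and $Y_{<\alpha}=\bigcup_{\beta<\alpha}Y_\beta$ for $\alpha>0$. This is a continuous chain with the same union. Its consecutive factors are $Y_0$ and the modules $Y_\alpha/Y_{<\alpha}=\varinjlim_{\beta<\alpha}Y_\alpha/Y_\beta$, for $0<\alpha<\kappa$. They are all in $\A$, so Eklof's lemma applies.
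\end{proof}

The next proposition is the central step of the paper.

\begin{prop}\label{p.summable}
Let $\kappa$ be regular and suppose that $\A$ is $\kappa$-closed. Let $(X_\alpha)_{\alpha<\kappa}$ be a family such that $\prod_{\alpha<\kappa}X_\alpha^{(I_\alpha)}\in\A$ for every choice of (possibly empty) sets $I_\alpha$. Then the family is summable.
\end{prop}
\begin{proof}
Fix $C\in\C$ and put $G=\prod_{\alpha<\kappa}\Hom_R(X_\alpha,C)$. Choose a regular cardinal $\lambda$ greater than $\kappa$ and $|G|$. For each ordinal $\beta\leq\lambda$, put
$$M_\beta=\prod_{\alpha<\kappa}X_\alpha^{(\beta)}\qquad\text{and}\qquad D_\beta=\bigoplus_{\alpha<\kappa}X_\alpha^{(\beta)}\subseteq M_\beta .$$
If $\beta\leq\gamma$, then $M_\beta$ is a direct summand of $M_\gamma$ in the obvious way, and both $M_\beta$ and $M_\gamma/M_\beta$ are in $\A$ by hypothesis. For $\xi<\lambda$, let $\iota_{\alpha,\xi}:X_\alpha\longrightarrow D_\lambda$ be the inclusion of the $\xi$-th copy of $X_\alpha$.

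For a limit ordinal $\delta\leq\lambda$, put $N_\delta=\bigcup_{\beta<\delta}M_\beta$, so that $D_\delta\subseteq N_\delta\subseteq M_\delta$. Whenever $\cf\delta=\kappa$, we fix a strictly increasing sequence $(\delta_\alpha)_{\alpha<\kappa}$ cofinal in $\delta$.

\medskip
\emph{Step 1: $N_\delta\in\A$ for each limit ordinal $\delta\leq\lambda$.} An element of $M_\delta$ involves at most $\kappa$ ordinals $\xi$. Hence $N_\delta=M_\delta$ when $\cf\delta>\kappa$. When $\cf\delta<\kappa$, we use that $\A$ is $\kappa$-closed. When $\cf\delta=\kappa$, we apply Lemma \ref{l.chain} to the chain $(M_{\delta_\alpha})_{\alpha<\kappa}$.

\medskip
\emph{Step 2: Suppose that $\cf\delta=\kappa$. Given morphisms $u_{\alpha,\xi}:X_\alpha\longrightarrow C$, for $\alpha<\kappa$ and $\delta_\alpha\leq\xi<\delta$, there is a morphism $t:N_\delta\longrightarrow C$ such that $t\iota_{\alpha,\xi}=u_{\alpha,\xi}$ for all these pairs $(\alpha,\xi)$.}

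Put $T_\alpha=X_\alpha^{([\delta_\alpha,\delta))}$ and $T=\bigoplus_{\alpha<\kappa}T_\alpha$. The projection $M_\delta\longrightarrow\prod_\alpha T_\alpha$ sends $N_\delta$ into
$$B=\bigcup_{\gamma<\kappa}\ \prod_{\alpha<\gamma}T_\alpha,$$
because an element of $M_\beta$ has zero component in $T_\alpha$ as soon as $\delta_\alpha\geq\beta$. The $u_{\alpha,\xi}$ define a morphism $T\longrightarrow C$. It suffices to extend it to $B$, and hence to prove that $B/T\in\A$.

The module $B/T$ is the union of the chain $Y_\gamma=(T+\prod_{\alpha<\gamma}T_\alpha)/T$, where $\gamma<\kappa$. We have $Y_0=0$ and, for $\beta\leq\gamma$,
$$Y_\gamma/Y_\beta\ \cong\ \prod_{\beta\leq\alpha<\gamma}T_\alpha\Big/\bigoplus_{\beta\leq\alpha<\gamma}T_\alpha\ \cong\ \varinjlim_F\prod_{\alpha\in[\beta,\gamma)\setminus F}T_\alpha ,$$
where $F$ runs over the finite subsets of $[\beta,\gamma)$. There are fewer than $\kappa$ such subsets, and the products are in $\A$. Thus $Y_\gamma/Y_\beta\in\A$, and Lemma \ref{l.chain} gives $B/T\in\A$.

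\medskip
\emph{Step 3: Construction of a morphism on $M_\lambda$.} Partition $\{\delta<\lambda:\cf\delta=\kappa\}$ into stationary sets $S_c$, indexed by the elements $c=(c_\alpha)$ of $G$. Fix an exact sequence
$$0\rightarrow C\hookrightarrow E\stackrel{p}{\longrightarrow}W\rightarrow 0$$
with $E$ injective. We define by recursion morphisms $\varphi_\beta:M_\beta\longrightarrow W$, for $\beta<\lambda$, such that $\varphi_\beta$ vanishes on $D_\beta$ and extends all the previous ones.

We take $\varphi_0=0$, and we let $\varphi_{\beta+1}$ be the composition of the projection $M_{\beta+1}\longrightarrow M_\beta$ with $\varphi_\beta$. Let now $\delta$ be a limit ordinal. The $\varphi_\beta$ with $\beta<\delta$ define a morphism $N_\delta\longrightarrow W$. By Step 1, it lifts to a morphism $\psi':N_\delta\longrightarrow E$, and necessarily $\psi'(D_\delta)\subseteq C$. If $\delta\in S_c$, then by Step 2 we can add to $\psi'$ a morphism $N_\delta\longrightarrow C$ in such a way that the new lifting satisfies
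\begin{equation}\label{eq.guess}
\psi'\iota_{\alpha,\xi}=c_\alpha\qquad\text{whenever }\alpha<\kappa\text{ and }\delta_\alpha\leq\xi<\delta .
\end{equation}
If $\cf\delta\neq\kappa$, we leave $\psi'$ unchanged. In either case, we extend $\psi'$ to a morphism $\psi_\delta:M_\delta\longrightarrow E$ and put $\varphi_\delta=p\psi_\delta$. This morphism extends the previous ones, and it vanishes on $D_\delta$ since $D_\delta\subseteq N_\delta$.

As $M_\lambda=N_\lambda$, we obtain a morphism $\varphi:M_\lambda\longrightarrow W$ vanishing on $D_\lambda$.

\medskip
\emph{Step 4: End of the proof.} Since $M_\lambda\in\A$, we can write $\varphi=p\psi$ with $\psi:M_\lambda\longrightarrow E$. Each $\psi\iota_{\alpha,\xi}$ belongs to $\Hom_R(X_\alpha,C)$, a set of cardinality $<\lambda$. So, for each $\alpha$, there is $b_\alpha\in\Hom_R(X_\alpha,C)$ such that
$$U_\alpha=\{\xi<\lambda:\psi\iota_{\alpha,\xi}=b_\alpha\}$$
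is unbounded in $\lambda$. Put $b=(b_\alpha)\in G$. Consider the limit ordinals $\delta<\lambda$ such that $U_\alpha\cap\delta$ is unbounded in $\delta$ for all $\alpha<\kappa$. They form an intersection of $\kappa$ closed unbounded subsets of $\lambda$, and hence a closed unbounded set.

Let $a=(a_\alpha)\in G$ be arbitrary. Choose $\delta\in S_{b-a}$ in this closed unbounded set, and choose $\xi_\alpha\in U_\alpha\cap[\delta_\alpha,\delta)$ for each $\alpha$. Let $s:\prod_\alpha X_\alpha\longrightarrow M_\delta$ be the product of the inclusions of $X_\alpha$ as the $\xi_\alpha$-th summand of $X_\alpha^{(\delta)}$. Both $\psi_{|M_\delta}$ and $\psi_\delta$ lift $\varphi_\delta$, so $(\psi-\psi_\delta)s$ takes values in $C$. By (\ref{eq.guess}), its restriction to $X_\alpha$ is
$$b_\alpha-(b_\alpha-a_\alpha)=a_\alpha .$$
It is therefore an extension to the product of the morphism $\bigoplus_\alpha X_\alpha\longrightarrow C$ defined by $a$.
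\end{proof}

Summability gives no control over the extension outside the direct sum. The following proof gets around this by fixing a universal extension first, and then correcting the error one coordinate at a time.

\begin{prop}\label{p.step}
Let $\kappa$ be regular. Suppose that $\A$ is $\kappa$-closed and that each family in $\A$ indexed by $\kappa$ is summable. Then $\A$ is $\kappa^+$-closed.
\end{prop}
\begin{proof}
By the last paragraph of Section 2, it is enough to consider a direct system $(X_\alpha)_{\alpha<\kappa}$ in $\A$. Let $X$ be its direct limit, put $S=\bigoplus_\alpha X_\alpha$, and let $K$ be the kernel of $S\longrightarrow X$. Since $S\in\A$, we only have to extend to $S$ an arbitrary morphism $h:K\longrightarrow C$, with $C\in\C$.

The module $K$ is the union of the ascending chain
$$K_\alpha=\Ker\Big(\bigoplus_{\beta\leq\alpha}X_\beta\longrightarrow X_\alpha\Big),$$
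and each $K_\alpha$ is a direct summand of $S$. Put $K_{<0}=0$, $K_{<\alpha}=\bigcup_{\beta<\alpha}K_\beta$ for $\alpha>0$, and $Q_\alpha=K_\alpha/K_{<\alpha}$. We have $Q_0=0$. For $\alpha>0$, the projection $K_\alpha\longrightarrow\bigoplus_{\beta<\alpha}X_\beta$ is an isomorphism, and it induces an isomorphism $Q_\alpha\cong\varinjlim_{\beta<\alpha}X_\beta$. Hence $Q_\alpha\in\A$. Let $q_\alpha:S\longrightarrow Q_\alpha$ be the composition of a retraction $S\longrightarrow K_\alpha$ with the quotient map. It vanishes on $K_\beta$ for all $\beta<\alpha$.

Put $Z_\alpha=Q_\alpha^{(\Hom_R(Q_\alpha,C))}\in\A$, and let $\epsilon_\alpha:Z_\alpha\longrightarrow C$ be the evaluation map. Every morphism $Q_\alpha\longrightarrow C$ factors through $\epsilon_\alpha$. By summability, there is a morphism $F:\prod_\alpha Z_\alpha\longrightarrow C$ whose restriction to each $Z_\alpha$ is $\epsilon_\alpha$.

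We now choose morphisms $j_\alpha:Q_\alpha\longrightarrow Z_\alpha$ by recursion. For $\gamma\leq\kappa$, denote by $J_\gamma:S\longrightarrow\prod_\alpha Z_\alpha$ the morphism whose components are $j_\alpha q_\alpha$ for $\alpha<\gamma$, and zero for $\alpha\geq\gamma$. Note that $J_\gamma$ agrees with $J_{\beta+1}$ on $K_\beta$ whenever $\beta<\gamma$. We require that $FJ_{\alpha+1}$ agree with $h$ on $K_\alpha$.

Suppose that this has been achieved for all $\beta<\alpha$. Then the restriction of $h-FJ_\alpha$ to $K_\alpha$ vanishes on $K_{<\alpha}$, and so it induces a morphism $v:Q_\alpha\longrightarrow C$. Choose $j_\alpha$ with $\epsilon_\alpha j_\alpha=v$. The morphism $FJ_{\alpha+1}=FJ_\alpha+vq_\alpha$ then agrees with $h$ on $K_\alpha$, as required.

At the end of the recursion, $FJ_\kappa$ is an extension of $h$ to $S$.
\end{proof}

\begin{cor}\label{c.induction}
Suppose that, for each regular $\kappa$ such that $\A$ is $\kappa$-closed, all families in $\A$ indexed by $\kappa$ are summable. Then $\A$ is closed under direct limits.
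\end{cor}
\begin{proof}
Otherwise, let $\kappa$ be the least cardinality of a directed poset which indexes a system in $\A$ with direct limit outside $\A$. Then $\kappa$ is infinite and $\A$ is $\kappa$-closed. That direct limit is also the limit of a chain in $\A$ indexed by $\kappa$, and hence of one indexed by $\cf\kappa$. So $\kappa$ is regular, which contradicts Proposition \ref{p.step}.
\end{proof}

We can now prove the two main results of the section. In the first one, we do not assume that ${}^\perp C$ is closed under products.

\begin{teor}\label{t.local}
Let $C$ be a module such that $\Ext_R^1((C^{(I)})^J,C)=0$ for all sets $I$ and $J$. Then $C$ is pure-injective.
\end{teor}
\begin{proof}
Take $\C=\{C\}$, and let $\kappa$ be a regular cardinal such that $\A$ is $\kappa$-closed. Each module $\prod_{\alpha<\kappa}C^{(I_\alpha)}$ is a direct summand of some $(C^{(I)})^\kappa$, so it is in $\A$. By Proposition \ref{p.summable}, the summation map $C^{(\kappa)}\longrightarrow C$ has an extension $F:C^\kappa\longrightarrow C$. But then every family $(X_\alpha)_{\alpha<\kappa}$ is summable, since morphisms $g_\alpha:X_\alpha\longrightarrow C$ are extended by $F\circ\prod_\alpha g_\alpha$.

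By Corollary \ref{c.induction}, the class $\A$ is closed under direct limits. The previous paragraph thus applies to all regular $\kappa$. Hence the summation map $C^{(I)}\longrightarrow C$ extends to $C^I$ for every set $I$, and $C$ is pure-injective.
\end{proof}

\begin{teor}\label{t.limits}
Let $(\A,\B)$ be a cotorsion pair such that $\A$ is closed under products. The following assertions hold:
\begin{enumerate}
\item $\A$ is closed under direct limits;
\item each module in $\A\cap\B$ is pure-injective.
\end{enumerate}
\end{teor}
\begin{proof}
Take $\C=\B$. Since $\A$ is closed under direct sums and products, every family in $\A$ satisfies the condition on products in Proposition \ref{p.summable}. Assertion 1 then follows from that proposition and Corollary \ref{c.induction}. If $C\in\A\cap\B$, then $(C^{(I)})^J\in\A\subseteq{}^\perp C$ for all $I$ and $J$. So assertion 2 follows from Theorem \ref{t.local}.
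\end{proof}

\section{The case of a resolving class}

Throughout this section, $\A$ is a resolving class closed under products and direct limits. We do not assume that it is the left class of a cotorsion pair. We denote by $\D$ the class of modules which admit a pure monomorphism into a module of $\A$, and we aim to prove that $\D=\A$. For a module $Z$, we write $\Omega(Z)$ for the kernel of the canonical epimorphism $R^{(Z)}\longrightarrow Z$.

The first assertion of the next lemma is the usual embedding into a reduced power (cf. \cite[Section 3.3]{P}).

\begin{lemma}\label{l.D}
The following assertions hold:
\begin{enumerate}
\item if $X$ is a pure submodule of $A\in\A$, then $A/X\in\D$;
\item if $Z\in\D$, then $\Omega(Z)\in\D$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Write $Z=A/X$ as the direct limit of a system $(Z_i,f_{ji})_{i\in I}$ of finitely presented modules. By purity, each $Z_i\longrightarrow Z$ lifts to a morphism $s_i:Z_i\longrightarrow A$. For any module $Y$, put $Y^*=\varinjlim_iY^{\{j\,:\,j\geq i\}}$, the transition maps being the projections. Then $A^*\in\A$. The morphisms $(s_jf_{ji})_{j\geq i}:Z_i\longrightarrow A^{\{j\,:\,j\geq i\}}$ induce a morphism $s:Z\longrightarrow A^*$. Its composition with $A^*\longrightarrow Z^*$ is the diagonal map $Z\longrightarrow Z^*$, which is a direct limit of split monomorphisms. Hence $s$ is a pure monomorphism.

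2) The functor $\Omega$ is not additive, but it preserves direct limits and split monomorphisms. It therefore preserves pure monomorphisms. It also sends $\A$ into $\A$, since $\A$ is resolving.
\end{proof}

\begin{lemma}\label{l.phantom}
For each $X\in\D$, there is a phantom epimorphism $\theta:X'\longrightarrow X$ such that $X'\in\D$ and $\Ker\theta\in\A$.
\end{lemma}
\begin{proof}
View $X$ as a pure submodule of $A\in\A$, and put $Z=A/X$ and $F=R^{(Z)}\oplus R^{(X)}$. Let $\pi:F\longrightarrow A$ be an epimorphism whose first component lifts $R^{(Z)}\longrightarrow Z$ and whose second component is the canonical map onto $X$. Then
$$X':=\pi^{-1}(X)=\Omega(Z)\oplus R^{(X)}$$
is in $\D$ by Lemma \ref{l.D}. The restriction $\theta:X'\longrightarrow X$ of $\pi$ is an epimorphism, and its kernel $\Ker\pi$ is in $\A$.

Let $u:N\longrightarrow X'$ be a morphism with $N$ finitely presented. Its image is contained in a finitely generated free summand $F_0$ of $F$. Let $v:N\longrightarrow F_0$ be the induced morphism and let $q:F_0\longrightarrow\Coker v$ be the projection. The restriction of $\pi$ induces a morphism $\Coker v\longrightarrow Z$. As $\Coker v$ is finitely presented, this lifts to some $w:\Coker v\longrightarrow A$. Then $\pi_{|F_0}-wq$ takes values in $X$, and its composition with $v$ is $\theta u$. So $\theta$ is phantom.
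\end{proof}

\begin{lemma}\label{l.telescope}
Let $\theta_n:X_{n+1}\longrightarrow X_n$, for $n\geq0$, be phantom morphisms. Put $\Pi=\prod_nX_n$ and define $\Theta:\Pi\longrightarrow\Pi$ by $\Theta(x)_n=\theta_n(x_{n+1})$. Then the direct limit $\Pi_\infty$ of the sequence
$$\Pi\stackrel{\Theta}{\longrightarrow}\Pi\stackrel{\Theta}{\longrightarrow}\Pi\longrightarrow\cdots$$
is a filtered colimit of products of free modules. In particular, $\Pi_\infty\in\A$.
\end{lemma}
\begin{proof}
Write $\theta^d:X_{n+d}\longrightarrow X_n$ for the composition of $d$ consecutive maps of the tower. We define a small category $\mathcal J$ as follows. An object is a pair $(m,p)$, where $m\geq 0$ and $p=(p_n:P_n\longrightarrow X_n)_{n\geq0}$, each $P_n$ being a finite power of $R$. For $d\geq0$, a morphism $(m,p)\longrightarrow(m+d,p')$ is a family of morphisms $f_n:P_{n+d}\longrightarrow P'_n$ such that $p'_nf_n=\theta^dp_{n+d}$. There are no other morphisms, and composition is the obvious one.

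Each object $(m,p)$ has a morphism with identity components to its \emph{shift} $(m+d,(\theta^dp_{n+d})_n)$. We will also use the following property.

\medskip
$(*)$ \emph{Given $(m,p)$ and finitely generated submodules $L_n\subseteq\Ker p_n$, there is a morphism $f:(m,p)\longrightarrow(m+1,p')$ such that $f_n(L_{n+1})=0$ for all $n$.}

\medskip
Indeed, $\theta_np_{n+1}$ induces a morphism $P_{n+1}/L_{n+1}\longrightarrow X_n$. This factors through a finitely generated free module $P'_n$, because $\theta_n$ is phantom.

The category $\mathcal J$ is filtered. Two objects map to a common one, as we see by shifting them to the same $m$ and taking direct sums. Two parallel morphisms $f$ and $g$ are coequalized by applying $(*)$ to their common codomain and the images of the $f_n-g_n$.

Consider the functor which sends $(m,p)$ to $\prod_nP_n$, and sends $f$ to the map $(y_n)_n\mapsto(f_n(y_{n+d}))_n$. Composing $\prod_np_n$ with the $m$-th structural map $\Pi\longrightarrow\Pi_\infty$, we get a morphism from the colimit of this functor to $\Pi_\infty$. It is surjective, since each element of $\Pi$ is in the image of some $\prod_np_n$ with $P_n=R$ for all $n$. Suppose that $y\in\prod_nP_n$ is sent to zero in $\Pi_\infty$. After a shift, we may assume that $p_n(y_n)=0$ for all $n$. By $(*)$, applied to $L_n=Ry_n$, the element $y$ is zero in the colimit. So the morphism is also injective.
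\end{proof}

\begin{prop}\label{p.dimone}
For each $X\in\D$, there is an exact sequence $0\rightarrow K\longrightarrow L\longrightarrow X\rightarrow0$ with $K,L\in\A$.
\end{prop}
\begin{proof}
Starting with $X_0=X$ and iterating Lemma \ref{l.phantom}, we obtain phantom epimorphisms $\theta_n:X_{n+1}\longrightarrow X_n$ with kernels in $\A$. We keep the notation of Lemma \ref{l.telescope}, and we put $\Sigma=\bigoplus_nX_n$, $T=\Pi/\Sigma$ and $L=\varprojlim X_n$.

\medskip
\emph{Step 1: $T\in\A$.} The endomorphism $\Theta$ is surjective and maps $\Sigma$ onto $\Sigma$. It therefore induces a surjective endomorphism $\bar\Theta$ of $T$, with
$$\Ker\bar\Theta\ \cong\ \prod_n\Ker\theta_n\Big/\bigoplus_n\Ker\theta_n\ \cong\ \varinjlim_m\prod_{n\geq m}\Ker\theta_n\ \in\ \A .$$
By closure under extensions, $\Ker\bar\Theta^m\in\A$ for all $m$. Hence $U=\bigcup_m\Ker\bar\Theta^m$ is in $\A$.

The direct limit of $T\stackrel{\bar\Theta}{\longrightarrow}T\stackrel{\bar\Theta}{\longrightarrow}\cdots$ is $T/U$. It is also isomorphic to $\Pi_\infty$, because $\Theta$ is locally nilpotent on $\Sigma$. By Lemma \ref{l.telescope}, we have $T/U\in\A$, and so $T\in\A$.

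\medskip
\emph{Step 2: $L\in\A$.} As the $\theta_n$ are surjective, $1-\Theta$ is a surjective endomorphism of $\Pi$, with kernel $L$. Its restriction to $\Sigma$ is an automorphism. The snake lemma gives an exact sequence
$$0\rightarrow L\longrightarrow T\stackrel{1-\bar\Theta}{\longrightarrow}T\rightarrow0 .$$
Since $\A$ is resolving, $L\in\A$.

\medskip
\emph{Step 3: The kernel $K$ of the epimorphism $L\longrightarrow X_0$ is in $\A$.} The modules $Y_n=\Ker(X_n\longrightarrow X_0)$ are in $\A$, by closure under extensions. They form a tower with surjective maps whose inverse limit is $K$. So there is an exact sequence
$$0\rightarrow K\longrightarrow\prod_nY_n\longrightarrow\prod_nY_n\rightarrow0,$$
and $K\in\A$.
\end{proof}

\begin{teor}\label{t.resolving}
A resolving class of modules which is closed under products and direct limits is definable.
\end{teor}
\begin{proof}
Let $X$ be a pure submodule of $A\in\A$. By Lemma \ref{l.D} and Proposition \ref{p.dimone}, there is an exact sequence $0\rightarrow K\longrightarrow L\longrightarrow A/X\rightarrow0$ with $K,L\in\A$. The pullback $Y$ of the two epimorphisms onto $A/X$ fits into exact sequences
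$$0\rightarrow K\longrightarrow Y\longrightarrow A\rightarrow0\qquad\text{and}\qquad0\rightarrow X\longrightarrow Y\longrightarrow L\rightarrow0 .$$
The first one shows that $Y\in\A$, and then the second one shows that $X\in\A$.
\end{proof}

\section{When the pair is hereditary or belongs to a triple}

The next lemma only uses standard duality arguments, and is probably known. We include a proof for completeness.

\begin{lemma}\label{l.cogenerated}
Let $\A$ be a definable class which contains $R$ and is closed under extensions. Then $(\A,\A^\perp)$ is a perfect cotorsion pair, and it is cogenerated by a pure-injective module.
\end{lemma}
\begin{proof}
The first claim follows from Theorem \ref{t.HJ}. Let $X$ be any module and let $u:X^+\longrightarrow D$ be an $\A^d$-preenvelope. It is a monomorphism, because $\A^d$ contains the cogenerator $R^+$. For $A\in\A$, we have $A^+\in\A^d$, and $\Hom_R(A,u^+)$ is identified with the surjective map $\Hom_R(u,A^+)$. Hence $u^+:D^+\longrightarrow X^{++}$ is a surjective $\A$-precover. Its kernel is $H^+$, where $H=\Coker u$.

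The $\A$-cover $A_X\longrightarrow X^{++}$ is a direct summand of this precover. Its kernel $K_X$ is then a direct summand of $H^+$, so it is pure-injective. It belongs to $\A^\perp$ by Wakamatsu's lemma (see \cite[Chapter 5]{GT}). If $\Ext_R^1(X,K_X)=0$, then the pure embedding $X\longrightarrow X^{++}$ lifts to $A_X$, and consequently $X\in\A$.

Let $K$ be the product of the $K_X$, where $X$ runs over representatives of the modules of cardinality at most $\mu=|R|+\aleph_0$. Then $K$ is pure-injective and $\A\subseteq{}^\perp K$.

Conversely, take $Y\in{}^\perp K$, and let $X$ be a pure submodule of $Y$ of cardinality at most $\mu$. With $H$ as above, the map $\Tor_1^R(H,X)\longrightarrow\Tor_1^R(H,Y)$ is injective. Dualizing and passing to a direct summand, we find that $\Ext^1_R(Y,K_X)\longrightarrow\Ext^1_R(X,K_X)$ is surjective. Thus $\Ext^1_R(X,K_X)=0$ and $X\in\A$. Since $Y$ is the directed union of these submodules $X$, we conclude that $Y\in\A$.
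\end{proof}

\begin{teor}\label{t.hereditary}
Let $\A$ be a class of modules. The following assertions are equivalent:
\begin{enumerate}
\item $\A$ is the left class of a hereditary cotorsion pair and is closed under products;
\item $\A$ is resolving and is closed under products and direct limits;
\item $\A$ is resolving and definable;
\item $\A$ is the left class of a hereditary cotorsion pair and is preenveloping.
\end{enumerate}
In this case the cotorsion pair $(\A,\A^\perp)$ is perfect, and it is cogenerated by a pure-injective module.
\end{teor}
\begin{proof}
$1)\Longrightarrow2)$ follows from Theorem \ref{t.limits}.

$2)\Longrightarrow3)$ is Theorem \ref{t.resolving}.

$3)\Longrightarrow4)$ Definable classes are preenveloping. The rest of assertion 4, as well as the final statement, follows from Lemma \ref{l.cogenerated}.

$4)\Longrightarrow1)$ An $\A$-preenvelope of a product of modules in $\A$ is a split monomorphism, since all the projections factor through it. As $\A$ is closed under direct summands, the product is in $\A$.
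\end{proof}

After \cite[Theorem 5.13]{SS}, the authors point out the subtle difference between closure of a left class under direct limits and closure under pure quotients. The last theorem shows that both properties are automatic for hereditary pairs whose left class is closed under products.

For cotorsion triples, we can dispense with the hereditary hypothesis.

\begin{cor}\label{c.triple}
Let $(\mathcal X,\mathcal Y,\mathcal Z)$ be a cotorsion triple. Then $\mathcal Y$ is definable, $(\mathcal X,\mathcal Y)$ is complete, and $(\mathcal Y,\mathcal Z)$ is perfect and cogenerated by a pure-injective module.
\end{cor}
\begin{proof}
Being a right class, $\mathcal Y$ is closed under products. Being also a left class, it is closed under direct limits by Theorem \ref{t.limits}. Now apply Theorem \ref{t.Saroch} to $(\mathcal X,\mathcal Y)$, and then Lemma \ref{l.cogenerated} to $\mathcal Y$.
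\end{proof}

\section{Some examples}

We first indicate how the classical results fit in, and then we turn to pairs which are not hereditary.

\begin{exem}
If products of projective $R$-modules are projective, then Theorem \ref{t.limits} says that all flat modules are projective. This is the part of Chase's theorem recalled in the introduction. The left class of a cotilting cotorsion pair is closed under products and the cotilting module lies in both classes (see \cite[Chapter 15]{GT}), so the same theorem recovers the pure-injectivity results of \cite{B} and \cite{St}.

Theorem \ref{t.hereditary} is not confined to cotilting pairs. For instance, it applies to the class of projective modules over a quasi-Frobenius ring which is not semisimple. There the right class contains modules of infinite injective dimension.
\end{exem}

In the remaining examples, $R$ is the path algebra over $\Z$ of the quiver $0\rightarrow1\rightarrow2$ modulo the path of length two. We view its modules as complexes of abelian groups $X=(X^0\rightarrow X^1\rightarrow X^2)$. If $X$ has free terms, or $C$ has divisible terms, then all extensions of $X$ by $C$ split in each degree. In either case, $\Ext_R^1(X,C)$ is the group of homotopy classes of chain maps $X\longrightarrow C[1]$. Consider the modules
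$$P=(\Z\rightarrow0\rightarrow0),\qquad C_1=(0\rightarrow0\rightarrow\Q/\Z),\qquad C_2=(0\rightarrow\Q\twoheadrightarrow\Q/\Z).$$
The complexes $C_1[1]$ and $C_2[1]$ are injective resolutions of $\Q/\Z$ in degree $1$ and of $\Z$ in degree $0$, respectively. We then get
\begin{align*}
\Ext^1_R(P,X)&\cong H^1(X),\\
\Ext_R^1(X,C_1)&\cong H^1(X)^+,\\
\Ext_R^1(X,C_2)&\cong\Hom_\Z(H^0(X),\Z)\oplus\Ext^1_\Z(H^1(X),\Z).
\end{align*}

\begin{exem}
The class $\mathcal Y=\{X:H^1(X)=0\}$ is the middle class of a cotorsion triple, and it is closed neither under kernels of epimorphisms nor under cokernels of monomorphisms. So Corollary \ref{c.triple} covers triples whose middle class is not thick.
\end{exem}
\begin{proof}
We have $\mathcal Y=P^\perp={}^\perp C_1$. The module $(0\rightarrow\Z\rightarrow0)$ is not in $\mathcal Y$. However, it is the kernel of the epimorphism $(\Z\stackrel{1}{\rightarrow}\Z\rightarrow0)\longrightarrow P$ and the cokernel of the monomorphism $(0\rightarrow0\rightarrow\Z)\longrightarrow(0\rightarrow\Z\stackrel{1}{\rightarrow}\Z)$. These four modules are in $\mathcal Y$.
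\end{proof}

\begin{exem}\label{e.nondefinable}
Suppose that there is no measurable cardinal. The left class of the cotorsion pair cogenerated by $C_1\oplus C_2$ is closed under products but not under pure submodules. Hence ZFC, if consistent, does not prove that every left class closed under products is definable.
\end{exem}
\begin{proof}
By the formulas above, the left class is
$$\A=\{X:\ H^1(X)=0\text{ and }\Hom_\Z(H^0(X),\Z)=0\}.$$
In the absence of measurable cardinals, {\L}o\'s's theorem on slender groups gives $\Hom_\Z(\prod_iG_i,\Z)\cong\bigoplus_i\Hom_\Z(G_i,\Z)$ for every family of abelian groups (see \cite[Chapter III]{EM}). So $\A$ is closed under products.

The profinite completion $\widehat\Z$ contains $\Z$ as a pure subgroup, and $\Hom_\Z(\widehat\Z,\Z)=0$. Therefore $P$ is a pure submodule of $(\widehat\Z\rightarrow0\rightarrow0)\in\A$, whereas $P\notin\A$.
\end{proof}

The class in the last example is still closed under pure quotients. Our methods do not decide whether this always happens.

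\begin{ques}\label{q.complete}
Let $(\A,\B)$ be a cotorsion pair, not necessarily hereditary, such that $\A$ is closed under products. Is $\A$ closed under pure quotients? Is the pair complete?
\end{ques}

\end{document}
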